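\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Sch}[1]{{\bf S}_{#1}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\sc A commutator proof of the expansion of generalized scattering phases on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short stationary proof of Bouclet's theorems on the generalized scattering phases of asymptotically hyperbolic manifolds. The high energy expansion follows from a Mourre estimate and the vanishing of the trace of a commutator. Neither a parametrix for the propagator nor a limiting absorption principle is needed. The proof also shows that the phases are smooth on $(0,\infty)$ and that the expansion can be differentiated.
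\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $P_0,P_1$ be self-adjoint operators, bounded from below, and let $P_\e=P_0+\e(P_1-P_0)$. Their generalized scattering phase of order $q$ is the distribution $\xi_q$ which vanishes near $-\infty$ and satisfies
\begin{equation}\label{def}
\scal{\xi_q',f}=\tr\Big(f(P_1)-\sum_{j<q}\frac1{j!}\,\partial_\e^jf(P_\e)_{|\e=0}\Big).
\end{equation}
For $q=1$ this is the spectral shift function. Higher orders were introduced by Koplienko \cite{Ko} to handle perturbations which decay too slowly for $\xi_1$ to exist.

Bouclet \cite{B1} proved that, on an asymptotically hyperbolic manifold, $\xi_q$ has a heat expansion and, under a non trapping condition, a complete pointwise expansion at high energy. His proof of the second result, the only one we know, is time dependent. It requires long time estimates on the geodesic flow and its derivatives, an Isozaki-Kitada parametrix, Egorov's theorem, an approximation by compactly supported perturbations, and propagation estimates obtained from Mourre theory.

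Of these ingredients we keep only the Mourre estimate. The reason this suffices is as follows. Near a non trapping energy, a weighted semi-classical resolvent has size $h^{-1}$, and each derivative in the energy costs a further $h^{-1}$. We show that these losses disappear under the trace (lemma \ref{key}). All derivatives of the rescaled phase are therefore $O(h^{-n})$. Its expansion in the sense of distributions, which is a matter of functional calculus, is then automatically a pointwise one.

Lemma \ref{key} combines two known ideas. One is the truncated complex deformation of Jensen, Mourre and Perry \cite{JMP}. The other is the invariance of traces under complex deformation, used in almost analytic form by Dimassi and Sj\"ostrand \cite{DS} and by Assal, Dimassi and Fujii\'e \cite{ADF}, and for regularized traces of analytic perturbations by Bouclet and Bruneau \cite{BB}. The closest work is \cite{ADF}, on Schr\"odinger operators in $\Ra^n$, where the pointwise expansion rests on a small time trace formula and on arguments from resonance theory. Our lemma is abstract and holds up to the real axis, so neither step is needed.

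Our conjugate operator is a simplified form of that of Froese and Hislop \cite{FH} (see also \cite{B2}). As in \cite[Appendix B]{B1}, it is completed by an escape function in the manner of G\'erard and Martinez \cite{GM}. Section \ref{pseudo} is the usual functional calculus, together with the observation from \cite{B1} that each $\partial_\e$ gains a factor $e^{-r}$. No result of \cite{B1} is assumed.

\subsection{Notations}

Let $X$ be a connected manifold of dimension $n\ge2$, without boundary, equal outside a compact set to an end $(R,\infty)\times Y$, with $Y$ a closed manifold. After increasing $R$ slightly, we extend the coordinate $r$ smoothly to $X$, with $r\le R$ off the end.

The operators $P_0,P_1$ are second order elliptic differential operators with smooth coefficients, symmetric for a smooth positive density $\dvol$. On the end,
\begin{equation}\label{form}
P_j=-\partial_r^2-g_j(e^{-r},y,e^{-r}\partial_y)+e^{-r}\sum_{|\alpha|+l\le1}v_j^{\alpha,l}(e^{-r},y)(e^{-r}\partial_y)^\alpha\partial_r^l .
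\end{equation}
Here $g_j(x,y,\eta)$ is a family of dual metrics on $Y$, all coefficients are smooth up to $x=0$, and $g_0=g_1$ at $x=0$. This common metric defines a norm $|\eta|$, a density $dY$ and a Laplacian $\Delta_Y\ge0$.

The principal symbol of $P_\e$, $\e\in[0,1]$, is denoted by $p_\e$. On the end, $p_\e=\rho^2+e^{-2r}g_\e(e^{-r},y,\eta)$. We write $\dvol_\e$ for the Riemannian density defined by $p_\e$. We call $p_1$ \emph{non trapping} if its Hamiltonian flow $\phi^t$ satisfies $\phi^t(\mathcal K)\cap\mathcal K=\emptyset$ for every compact $\mathcal K\subset T^*X\setminus0$ and all large $|t|$.

We fix an integer $q\ge n$ and set
\[
[T_\e]_q=T_1-\sum_{j<q}\frac1{j!}\partial_\e^jT_{\e|\e=0}=\frac1{(q-1)!}\int_0^1(1-\e)^{q-1}\partial_\e^qT_\e\,d\e .
\]
The norm of the Schatten class $\Sch{q'}$ is $\|\cdot\|_{q'}$, and $q'=\infty$ refers to bounded operators. For $h\in(0,1]$ we put
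\[
H_\e=h^2P_\e=H_0+\e V,\qquad R_\e(z)=(H_\e-z)^{-1},\qquad \xi_{q,h}(\mu)=\xi_q(\mu/h^2).
\]
All estimates are uniform in $h$ and $\e$.

\subsection{Results}

\begin{theo}\label{theo1}
i) For $f\in\mathcal S(\Ra)$, the operator $[f(P_\e)]_q$ is trace class. There is a unique $\xi_q\in\mathcal S'(\Ra)$ which vanishes below the spectra of $P_0$ and $P_1$ and satisfies \eqref{def}.

ii) As $t\downarrow0$,
\[
\tr[e^{-tP_\e}]_q\sim t^{-n/2}\sum_{k\ge0}a_kt^k,\qquad a_0=(4\pi)^{-n/2}\int_X[\dvol_\e]_q .
\]
Each $a_k$ is the integral of a local expression in the symbols of $P_\e$.
\end{theo}

To state the main theorem, fix any $r_0>R$ such that
\begin{equation}\label{convex}
\partial_rp_0<0\quad\text{and}\quad\partial_rp_1<0\qquad\text{for } r\ge r_0,\ \eta\ne0 .
\end{equation}
Every large $r_0$ will do, since $-\partial_rp_j=e^{-2r}(2+O(e^{-r}))|\eta|^2$.

\begin{theo}\label{theo2}
i) $\xi_q$ is a smooth function on $(0,\infty)$.

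ii) Assume that $p_1$ is non trapping and that $p_0=p_1$ over $\{r\le r_0\}$. Then
\[
\xi_q(\lambda)\sim\lambda^{n/2}\sum_{k\ge0}b_k\lambda^{-k}\quad(\lambda\uparrow\infty),\qquad b_k=\frac{a_k}{\Gamma(\frac n2-k+1)},
\]
and this expansion can be differentiated to any order. In particular $b_0=(2\pi)^{-n}\omega_n\int_X[\dvol_\e]_q$, where $\omega_n$ is the volume of the unit ball of $\Ra^n$.
\end{theo}

These are theorems 1.1 and 1.2 of \cite{B1}, with three additions. Continuity is improved to smoothness, the expansion can be differentiated, and \eqref{convex} says how large $r_0$ has to be.

\section{The basic tool: a trace estimate}

Let $A$ be a self-adjoint operator on a Hilbert space. A bounded operator $T$ belongs to $C^k(A)$ if $t\mapsto e^{itA}Te^{-itA}$ is strongly $C^k$. Its derivative at $0$ is written $\delta T=i[A,T]$. We recall from \cite{ABG} that $C^1(A)$ is an algebra, stable under inversion, on which $\delta$ is a derivation. Moreover $T\in C^1(A)$ as soon as the form $[A,T]$ is bounded on a core of $A$. Taking the trace in $e^{iA}Te^{-iA}-T=\int_0^1e^{itA}(\delta T)e^{-itA}dt$ gives
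\begin{equation}\label{tr0}
\tr\delta T=0\qquad\text{if } T\in C^1(A)\ \text{ and }\ T,\delta T\in\Sch1 .
\end{equation}

\begin{lemm}\label{key}
Let $B=B^*$ and $T_1,\dots,T_l$ belong to $C^{l+2}(A)$, and let $q_i\in[1,\infty]$ satisfy $\sum_i1/q_i=1$. Assume that $\|\delta^kB\|\le C_0$ for $k\le l+2$ and that, for some $\beta\in\Ra$,
\begin{equation}\label{mourre}
\delta B+C_0(B-\beta)^2\ge1/C_0 .
\end{equation}
Then, for all real $s\ne0$, the resolvent $\Gc=(B-\beta+is)^{-1}$ satisfies
\[
|\tr(\Gc T_1\Gc T_2\cdots\Gc T_l)|\le C\,\Pi,\qquad \Pi=\prod_i\max_{k\le l+2}\|\delta^kT_i\|_{q_i},
\]
whenever $\Pi$ is finite. The constant $C$ depends only on $l$ and $C_0$.
\end{lemm}

\begin{proof}
We treat $s>0$; for $s<0$, change the sign of $\tau$ below. For $T=B,T_1,\dots,T_l$, set
\[
T(\tau)=\sum_{k\le l+1}\frac{(i\tau)^k}{k!}\delta^kT .
\]
The derivation $D=\partial_\tau-i\delta$ almost annihilates these polynomials:
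\begin{equation}\label{dbar}
DT(\tau)=-i\frac{(i\tau)^{l+1}}{(l+1)!}\,\delta^{l+2}T .
\end{equation}

We first invert $B(\tau)-\beta+is$ for small $\tau>0$. Let $\|v\|=1$ and $w=(B(\tau)-\beta+is)v$, and suppose that $\|w\|\le\tau$. Then $\|(B-\beta)v\|\le\|(B-\beta+is)v\|\le C\tau$, so \eqref{mourre} gives
\[
\|w\|\ge\im\scal{w,v}\ge\tau\scal{\delta B\,v,v}-C\tau^2\ge\tau/C_0-C'\tau^2 .
\]
Thus in all cases $\|w\|\ge\tau/C$, for $0<\tau\le\tau_0(l,C_0)$ and all $s>0$. The operator is invertible for large $s$, hence for all $s>0$ by the continuity method. Its inverse $\Gc(\tau)$ satisfies $\|\Gc(\tau)\|\le C/\tau$. For fixed $s$, it is a $C^1$ function of $\tau\in[0,\tau_0]$.

Let $W(\tau)=\Gc(\tau)T_1(\tau)\cdots\Gc(\tau)T_l(\tau)$. By \eqref{tr0}, $\partial_\tau\tr W=\tr DW$. Expand $DW$ by the Leibniz rule, using $D\Gc=-\Gc(DB)\Gc$. Each term contains one factor of the form \eqref{dbar} and at most $l+1$ resolvents. H\"older's inequality gives
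\[
|\partial_\tau\tr W(\tau)|\le C\tau^{l+1}\tau^{-l-1}\Pi=C\,\Pi .
\]
Since also $|\tr W(\tau_0)|\le C\Pi$, the bound on $\tr W(0)$ follows.
\end{proof}

Some of the $T_i$ may be the identity, so the lemma also controls derivatives with respect to the spectral parameter.

\section{Pseudo-differential operators}\label{pseudo}

We use the standard semi-classical calculus, as presented in \cite{DS,Zw}.

\subsection{Sobolev spaces and Schatten classes}

Write $\dvol=e^{2\varphi}dr\,dY$ on the end. The symmetry of \eqref{form} gives $2\partial_r\varphi=-e^{-r}\re v_j^{0,1}$, so $\varphi$ is a smooth function of $(e^{-r},y)$ up to $e^{-r}=0$. Conjugation by $e^\varphi$ therefore preserves the form \eqref{form}, and we may assume that $\dvol=dr\,dY$ on the end.

Cover $X$ by charts $U_\alpha$ with bounded overlap. Finitely many of them cover a compact set, and for these we put $r_\alpha=0$. The others are balls of fixed radius in the coordinates $x=(r-r_\alpha,e^{r_\alpha}(y-y_\alpha))$. There are $O(e^{(n-1)t})$ charts with $r_\alpha\le t$. In these coordinates, $P_\e$ is uniformly elliptic with coefficients bounded in $C^\infty$, and the coefficients of $P_1-P_0$ are $O(e^{-r_\alpha})$ in $C^\infty$.

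Choose a partition of unity $\chi_\alpha$ and cutoffs $\tilde\chi_\alpha\in C_0^\infty(U_\alpha)$, equal to $1$ near $\operatorname{supp}\chi_\alpha$, all bounded in $C^\infty$. For $s\in\mathbb Z$, define $\Hs^s$ by
\[
\|v\|_{\Hs^s}^2=\sum_\alpha e^{-(n-1)r_\alpha}\|\scal{hD_x}^s\chi_\alpha v\|^2_{L^2(\Ra^n)} .
\]
Then $\Hs^0=L^2(X)$, and $\Hs^{-s}$ is the dual of $\Hs^s$. By uniform ellipticity, $H_\e$ is self-adjoint on $\Hs^2$, it is bounded from below, and $R_\e(z):\Hs^s\to\Hs^{s+2}$ has norm $O(\scal z/|\im z|)$.

We fix a large constant $c\ge1$ such that $H_\e+c\ge1$ and
\begin{equation}\label{weight}
S_\e:=R_\e(-c)\quad\text{is bounded from } e^{-ar}\Hs^s\text{ to } e^{-ar}\Hs^{s+2}\qquad(0\le a\le q,\ s\in\mathbb Z).
\end{equation}
This is possible because $e^{\pm ar}H_\e e^{\mp ar}-H_\e$ is of first order, so that its product with $S_\e$ has norm $O(c^{-1/2})$ on $L^2$. A Neumann series, elliptic regularity and duality then give \eqref{weight}.

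Finally we fix $\nu$ with $(n-1)/q<\nu<1$.

\begin{lemm}\label{schatten}
For $1\le j\le q$, the inclusion $e^{-j\nu r}\Hs^{s+2j}\to\Hs^s$ belongs to $\Sch{q/j}$, with norm $O(h^{-nj/q})$.
\end{lemm}

\begin{proof}
Regard each $\chi_\alpha v$ as a function on a torus. Up to bounded factors, the inclusion becomes the diagonal operator with entries $e^{-j\nu r_\alpha}\scal{hk}^{-2j}$, $k\in\mathbb Z^n$. The sum of their $(q/j)$-th powers is $\sum_\alpha e^{-q\nu r_\alpha}\sum_k\scal{hk}^{-2q}=O(h^{-n})$.
\end{proof}

\subsection{Functional calculus and the proof of theorem \ref{theo1}}

Let $\Phi_a=\mu_+^a/\Gamma(a+1)$, continued analytically in $a$ as a distribution on $\Ra_\mu$. Thus $\Phi_a'=\Phi_{a-1}$ and $\scal{\Phi_a,e^{-\mu}}=1$.

\begin{prop}\label{weak}
For $f\in\mathcal S(\Ra)$, $[f(H_\e)]_q$ is trace class. There are numbers $a_k$, with $a_0$ as in theorem \ref{theo1}, such that for every $N$
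\[
\Big|\tr[f(H_\e)]_q-\sum_{k<N}a_kh^{2k-n}\scal{\Phi_{n/2-k-1},f}\Big|\le h^{2N-n}\|f\|_{(N)},
\]
where $\|\cdot\|_{(N)}$ is a continuous seminorm on $\mathcal S(\Ra)$.
\end{prop}

\begin{proof}
We may assume $N\ge q$. In each chart, with dual variable $\theta$, the usual recursion for the symbol of the resolvent gives
\[
\omega_{\alpha,0}=(p_\e-z)^{-1},\qquad \omega_{\alpha,k}=\sum_{k/2\le l\le2k}d_{kl}(x,\theta)(p_\e-z)^{-1-l}.
\]
Here $d_{kl}$ is a homogeneous polynomial of degree $2l-k$ in $\theta$, which depends polynomially on the coefficients of $P_\e$ and their derivatives. Put
\[
Q=\sum_\alpha\sum_{k<2N}h^k\tilde\chi_\alpha\Op(\omega_{\alpha,k})\chi_\alpha,\qquad (H_\e-z)Q=1+h^{2N}E .
\]
In each chart, $E$ is the sum of an operator of order $-2N$ and of a smoothing term which comes from $[H_\e,\tilde\chi_\alpha]$. Every $\partial_\e$ falls on a coefficient of $P_\e$ and so produces a factor $O(e^{-r_\alpha})$. Hence $\partial_\e^jE$ maps $L^2$ to $e^{-jr}\Hs^{2N}$, with a norm bounded by a power of $\scal z/|\im z|$.

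We have $R_\e(z)=Q-h^{2N}R_\e(z)E$, and $\partial_\e^q(R_\e E)$ is a linear combination of the operators $R_\e(VR_\e)^j\partial_\e^{q-j}E$, $0\le j\le q$. By lemma \ref{schatten}, $\partial_\e^{q-j}E:L^2\to\Hs^{2j}$ belongs to $\Sch{q/(q-j)}$, and $VR_\e:\Hs^{s+2}\to\Hs^s$ belongs to $\Sch q$. Therefore, for some $N'$,
\[
\|\partial_\e^q(R_\e E)\|_1\le Ch^{-n}(\scal z/|\im z|)^{N'} .
\]

Insert this in the Helffer-Sj\"ostrand formula $f(H_\e)=\pi^{-1}\int\bar\partial\tilde f(z)R_\e(z)\,dL(z)$, where $\tilde f$ is an almost analytic extension of $f$. Up to an error bounded by $h^{2N-n}\|f\|_{(N)}$ in trace norm, $[f(H_\e)]_q$ equals
\[
\sum_\alpha\sum_{k<2N}h^k\,\tilde\chi_\alpha\Op([f_{\alpha,k}]_q)\chi_\alpha,\qquad f_{\alpha,k}=\sum_l\frac{(-1)^l}{l!}d_{kl}\,f^{(l)}(p_\e).
\]
The operators in this sum have trace norm $O(h^{k-n}e^{-qr_\alpha})$, which is summable in $\alpha$ since $q>n-1$. Their traces are $h^k(2\pi h)^{-n}\iint\chi_\alpha[f_{\alpha,k}]_q\,dx\,d\theta$.

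For odd $k$, the integrand is odd in $\theta$. For even index $2k$, homogeneity shows that $\int d_{2k,l}\,f^{(l)}(p_\e)\,d\theta$ is a function of $(x,\e)$, independent of $f$, times
\[
\scal{\Phi_{n/2+l-k-1},f^{(l)}}=(-1)^l\scal{\Phi_{n/2-k-1},f}.
\]
This gives the expansion. Taking $f(\mu)=e^{-\mu}$ for $\mu\ge0$ in the leading term gives $a_0$.
\end{proof}

\noindent\emph{Proof of theorem \ref{theo1}.} With $h=1$, the proposition shows that $f\mapsto\tr[f(P_\e)]_q$ is a tempered distribution. It vanishes below the spectra of $P_0$ and $P_1$, because a common lower bound for these operators is a lower bound for every $P_\e$. We let $\xi_q$ be its primitive which vanishes there. For ii), take $h^2=t$ and $f\in\mathcal S(\Ra)$ equal to $e^{-\mu}$ on $[-c,\infty)$. \qed

\section{The conjugate operator}

\subsection{Definition and iterated commutators}

By \eqref{convex}, we can choose $R<r_1<r_2<r_3<r_0$ so that $-\partial_rp_\e\ge C^{-1}e^{-2r}|\eta|^2$ for $r\ge r_1$. Let $\zeta(r)$ be smooth and nondecreasing, with
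\[
\zeta=0\ \text{ for } r\le r_1,\qquad \zeta\ge\tfrac12\text{ and }\zeta'>0\ \text{ on }[r_2,r_3],\qquad \zeta=1\ \text{ for } r\ge r_0 .
\]
On the end, set
\[
\Lambda=(1+h^2\Delta_Y)^{1/2},\qquad u=r-\log\Lambda,\qquad\text{so that}\quad e^{-2u}=e^{-2r}(1+h^2\Delta_Y).
\]
We use the following standard facts from the functional calculus on a closed manifold (see \cite{HR,Se} for the construction). The power $\Lambda^j$ belongs to $\Psi_h^j(Y)$. The operator $\log\Lambda$ belongs to $\Psi_h^\varepsilon(Y)$ for every $\varepsilon>0$, and its principal symbol is $\log\scal\eta$.

Given a constant $K$ and a real function $\sigma_0\in C_0^\infty(T^*X)$, both to be chosen later, we define $A$ by
\begin{equation}\label{A}
hA=\re\big(\zeta(r)(u+K)hD_r\big)+\re\Op(\sigma_0).
\end{equation}
Here $\re T=(T+T^*)/2$, and the last term has a compactly supported kernel. On each eigenspace of $\Delta_Y$, the first term generates the flow of a complete vector field on $(r_1,\infty)$. The second term is bounded. Hence $A$ is essentially self-adjoint on $C_0^\infty(X)$. We write $\delta=i[A,\cdot\,]$.

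For $\kappa\in\Ra$, let $\Ec^\kappa$ consist of the finite sums of operators of the following three kinds:
\begin{enumerate}
\item $e^{-(\kappa+j)r}Q(r)(hD_r)^l$, where $j\ge0$ is real, and $Q(r)$ vanishes near $r=R$ and is bounded in $\Psi_h^j(Y)$ together with all its $r$-derivatives;
\item semi-classical differential operators with compactly supported coefficients;
\item semi-classical pseudo-differential operators with compactly supported kernel and, modulo $O(h^\infty)$ smoothing terms, compactly supported symbol.
\end{enumerate}
These classes satisfy
\begin{equation}\label{alg}
\Ec^\kappa\Ec^{\kappa'}\subset\Ec^{\kappa+\kappa'},\qquad[\Ec^\kappa,\Ec^{\kappa'}]\subset h\,\Ec^{\kappa+\kappa'} .
\end{equation}
For two terms of the first kind, this is the calculus on $Y$. A cutoff in $r$ splits a term of the second kind into a term of the first kind and one whose support misses that of a given $Q$. Against a term of the third kind, a term of the first kind is an ordinary operator whose local symbol has all its derivatives $O(\scal{(\rho,\eta)}^{j+l})$. The composition theorem \cite[Chapter 4]{Zw} then applies and gives a term of the third kind, with the usual principal symbol. The remaining cases belong to the calculus on $X$.

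For $s\ge0$, the norm of $\Hs^s$ on the end is equivalent to $\sum_{j+l\le s}\|e^{-ju}(hD_r)^lv\|$. From this, and from duality when $s<0$, we see that for each $T\in\Ec^\kappa$ there is $d$ such that
\begin{equation}\label{map}
T:e^{-ar}\Hs^{s+d}\to e^{-(a+\kappa)r}\Hs^s\quad\text{is bounded for all } a\in\Ra,\ s\in\mathbb Z .
\end{equation}
Let $\chi(r)$ be a cutoff equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$. For any polynomial $\pi$, all derivatives of $\pi(u)e^{-2u}$ are $O(1+e^{-3u})$. Hence $\chi\,\pi(u)e^{-2u}$ also satisfies \eqref{map} with $\kappa=0$.

\begin{lemm}\label{comm}
There are polynomials $\pi_k$, with $\pi_0=1$ and $\pi_1(u)=-2(u+K)$, such that for all $k\ge0$ and $\kappa<1$
\[
\delta^kV\in\Ec^\kappa,\qquad \delta^kH_\e-\chi\big((-2)^kh^2D_r^2+\pi_k(u)e^{-2u}\big)\in\Ec^\kappa .
\]
\end{lemm}

\begin{proof}
For $k=0$ this is \eqref{form}. For every $\varepsilon>0$ we have $hA\in\Ec^{-\varepsilon}$, so $\delta\Ec^\kappa\subset\Ec^{\kappa-\varepsilon}$ by \eqref{alg}. For large $r$ we have $iA=(u+K)\partial_r+\frac12$, and therefore
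\[
\delta(h^2D_r^2)=-2h^2D_r^2,\qquad\delta F(u)=(u+K)F'(u).
\]
When these formulas are applied to the term containing $\chi$, the error belongs to some $\Ec^\kappa$ and is supported where $r$ is bounded. It thus belongs to every $\Ec^\kappa$, and the lemma follows by induction.
\end{proof}

Each commutator may lose derivatives. This is harmless if we pass to a high power of the resolvent,
\[
B_\e=S_\e^m=(H_\e+c)^{-m}.
\]

\begin{coro}\label{B}
Given $k_0$, the following holds for $m$ large enough. The operators $\partial_\e^jB_\e$, $0\le j\le q$, belong to $C^{k_0}(A)$, and
\[
\|\delta^kB_\e\|\le C,\qquad\|\delta^k\partial_\e^jB_\e\|_{q/j}\le Ch^{-nj/q}\qquad(k\le k_0,\ 1\le j\le q).
\]
\end{coro}

\begin{proof}
The space $\bigcup_{a>0}\bigcap_se^{-ar}\Hs^s$ contains the core $C_0^\infty(X)$ and is preserved by $A$, $H_\e$ and $S_\e$. On it, $\delta S_\e=-S_\e(\delta H_\e)S_\e$ and $\partial_\e S_\e=-S_\e VS_\e$.

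So $\delta^k\partial_\e^jB_\e$ is a sum of products, each with at least $m$ factors $S_\e$ and at most $k+j$ other factors. Exactly $j$ of the other factors have the form $\delta^{k'}V$, and the rest have the form $\delta^{k'}H_\e$. By \eqref{weight}, \eqref{map} and lemma \ref{comm}, such a product maps $L^2$ to $e^{-j\nu r}\Hs^{2j}$ when $m$ is large. Now apply lemma \ref{schatten}.
\end{proof}

\subsection{The Mourre estimate}

The principal symbol of $hA$ is $\sigma=\sigma_\infty+\sigma_0$, where $\sigma_\infty=\zeta(r)(r-\log\scal\eta+K)\rho$.

\begin{lemm}\label{escape}
Under the assumptions of theorem \ref{theo2} ii), one can choose $\sigma_0$ so that, for all large $K$ and all $\e$, we have $\{p_\e,\sigma\}\ge1$ on $\{p_\e=1\}$.
\end{lemm}

\begin{proof}
Write $p=p_\e$ and $\underline u=r-\log\scal\eta$. On $\{p=1,\ r\ge r_1\}$, the quantity $e^{-2r}|\eta|^2$ is comparable to $1-\rho^2$. Hence $\underline u$ is bounded from below there, and $\{p,\log\scal\eta\}=O(e^{-2r}|\eta|^2)=O(1-\rho^2)$. For large $K$ we obtain, with $\gamma>0$ independent of $K$,
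\begin{align*}
\{p,\sigma_\infty\}&=2\zeta'(\underline u+K)\rho^2+\zeta\big(2\rho^2-\rho\{p,\log\scal\eta\}-(\underline u+K)\partial_rp\big)\\
&\ge K\zeta'\rho^2+\zeta\big(2\rho^2+\gamma K(1-\rho^2)\big).
\end{align*}
This is nonnegative everywhere, at least $1$ for $r\ge r_3$, and at least $K/C$ for $r_2\le r\le r_3$.

Let $\psi\in C_0^\infty(T^*X\setminus0)$ be real and equal to $1$ on $\{p_1=1,\ r\le r_3\}$. Since $p_1$ is non trapping, $b=-\int_0^\infty\psi\circ\phi^t\,dt$ is smooth on $T^*X\setminus0$, and $\{p_1,b\}=\psi$. Put $\sigma_0=\psi_1(r)\psi_2(p_1)b$. Here $\psi_1=1$ for $r\le r_2$ and $\psi_1=0$ for $r\ge r_3$, while $\psi_2\in C_0^\infty(0,\infty)$ equals $1$ near $1$.

We have $p=p_1$ over $\{r\le r_0\}$. So, on $\{p=1\}$, the bracket $\{p,\sigma_0\}$ equals $1$ for $r\le r_2$, vanishes for $r\ge r_3$, and is bounded independently of $K$ in between. Adding the two brackets proves the lemma.
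\end{proof}

We now treat two situations together.
\begin{itemize}
\item[(a)] $h=1$, $\lambda>0$ is arbitrary, and $\sigma_0=0$.
\item[(b)] The assumptions of theorem \ref{theo2} ii) hold, $\lambda=1$, $\sigma_0$ is given by lemma \ref{escape}, and $h$ is small.
\end{itemize}

\begin{prop}\label{M}
In both cases, $K$ can be chosen so that the following holds for each large $m$. There is $C_0$ such that
\[
\delta B_\e+C_0(B_\e-\beta)^2\ge1/C_0
\]
for all $\e\in[0,1]$, all $\beta$ near $\beta_0=(\lambda+c)^{-m}$ and, in case (b), all $h\le1/C_0$.
\end{prop}

\begin{proof}
Since $(B_\e-\beta)^2\ge\frac12(B_\e-\beta_0)^2-(\beta-\beta_0)^2$, it is enough to treat $\beta=\beta_0$. We argue by contradiction, as Burq does for resolvent estimates in \cite{Bu}.

If the estimate fails, there are $\e_j\to\e$, numbers $h_j$ (equal to $1$, or tending to $0$) and unit vectors $v_j$ such that
\[
(B_{\e_j}-\beta_0)v_j\to0,\qquad\limsup\scal{\delta B_{\e_j}v_j,v_j}\le0 .
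\]
After changing $v_j$ by $o(1)$, we may assume that its spectral support for $H_{\e_j}$ lies in an interval which shrinks to $\lambda$. Then $v_j$ is bounded in every $\Hs^s$, and $\limsup\|v_j\|_{\Hs^2}$ is bounded independently of $K$ and $m$.

Put $M_\e=-\delta H_\e$, so that $\delta B_\e=\sum_{k=1}^mS_\e^kM_\e S_\e^{m+1-k}$. Each $S_{\e_j}$ acts on $v_j$ as $(\lambda+c)^{-1}$, up to an error which tends to $0$ in every $\Hs^s$. Moreover $H_\e$ and $M_\e$ are affine in $\e$. Writing $H=H_\e$ and $M=M_\e$, we obtain
\begin{equation}\label{contra}
(H-\lambda)v_j\to0\ \text{ in every }\Hs^s,\qquad\limsup\scal{Mv_j,v_j}\le0 .
\end{equation}

By lemma \ref{comm},
\[
M-2H=2\chi\,(u+K-1)e^{-2u}+T,\qquad T\in\Ec^{1/2}.
\]
Let $\vartheta(r)$ be a cutoff with values in $[0,1]$, equal to $1$ for $r\le L$ and to $0$ for $r\ge L+1$, where $L\ge r_0+1$. The scalar inequality $2(u+K-1)\ge-e^{2-2K}e^{-2u}$ and \eqref{map} give
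\[
\re\scal{(1-\vartheta)(M-2H)v_j,v_j}\ge-Ce^{-2K}\|v_j\|_{\Hs^2}^2-C_Ke^{-L/2}\|v_j\|_{\Hs^d}^2,
\]
with $C$ independent of $K$. We choose $K$, and then $L$, so that the right hand side is at least $-\lambda/2$ for large $j$. It follows that
\begin{equation}\label{lower}
\liminf\scal{Mv_j,v_j}\ge\tfrac32\lambda+\liminf\re\scal{\vartheta(M-2H)v_j,v_j}.
\end{equation}
The operator $\vartheta(M-2H)$ has finite order and a compactly supported kernel. It remains to estimate the last term in each case.

In case (a), any weak limit of $v_j$ is an $L^2$ solution of $P_\e v=\lambda v$, hence is zero by proposition \ref{noeig}. By Rellich's theorem, $v_j\to0$ in $C^\infty$ on compact sets. So the last term of \eqref{lower} vanishes.

In case (b), we pass to a subsequence which has a semi-classical defect measure $\mathfrak m$ \cite[Chapter 5]{Zw}. This is a nonnegative measure of mass at most $1$, carried by $\{p_\e=1\}$, such that $\scal{\mathrm{Op}_{h_j}(b)v_j,v_j}\to\int b\,d\mathfrak m$ for all $b\in C_0^\infty(T^*X)$. Let $\psi\in C_0^\infty(T^*X)$ equal $1$ near $\{p_\e=1,\ r\le L+2\}$. By \eqref{contra} and ellipticity,
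\[
\vartheta(M-2H)(1-\mathrm{Op}_{h_j}(\psi))v_j\to0 .
\]
The operator $\vartheta(M-2H)\Op(\psi)$ is of the third kind, with principal symbol $\vartheta(\{p_\e,\sigma\}-2p_\e)\psi$. So the last term of \eqref{lower} equals $\int\vartheta(\{p_\e,\sigma\}-2)\,d\mathfrak m$, which is at least $-1$ by lemma \ref{escape}.

In both cases $\liminf\scal{Mv_j,v_j}\ge\lambda/2$, which contradicts \eqref{contra}.
\end{proof}

\section{The proof of theorem \ref{theo2}}

\subsection{Bounds on the derivatives}

\begin{prop}\label{der}
In cases (a) and (b), for each $k\ge0$ there is a neighborhood $I$ of $\lambda$ on which $\xi_{q,h}'$ is a $C^k$ function, with $\|\xi_{q,h}'\|_{C^k(I)}\le C_kh^{-n}$. In case (b), this holds for $h\le h_k$, with $I$ independent of $h$.
\end{prop}

\begin{proof}
Choose $m$ so that corollary \ref{B} holds with $k_0=q+k+4$. Let $J$ be an open interval around $\beta_0$, relatively compact in $(0,\infty)$, on which proposition \ref{M} holds. For $z\notin\Ra$, put $\Gc=(B_\e-z)^{-1}$ and $F(z)=\tr[\Gc]_q$.

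The operator $\partial_\e^q\Gc$ is a linear combination of products
\[
\Gc(\partial_\e^{j_1}B_\e)\Gc\cdots(\partial_\e^{j_l}B_\e)\Gc,\qquad j_i\ge1,\quad j_1+\dots+j_l=q .
\]
Each $\partial_z$ replaces one factor $\Gc$ by $\Gc^2$. We apply lemma \ref{key}, taking each $T_i$ to be either some $\partial_\e^jB_\e\in\Sch{q/j}$ or the identity, and integrate in $\e$. This gives
\[
|F^{(k')}(z)|\le Ch^{-n}\qquad(k'\le k+1,\ \re z\in J,\ \im z\ne0).
\]
Hence the boundary values $F(\beta\pm i0)$ exist and are $O(h^{-n})$ in $C^k(J)$.

Let $\phi\in C_0^\infty(J)$, and define $f(\mu)=\phi((\mu+c)^{-m})$ for $\mu>-c$ and $f(\mu)=0$ otherwise. Then $f(H_\e)=\phi(B_\e)$. The formulas of Helffer-Sj\"ostrand and Stokes give
\[
\scal{\xi_{q,h}',f}=\tr[\phi(B_\e)]_q=\frac1{2\pi i}\int\phi(\beta)\big(F(\beta+i0)-F(\beta-i0)\big)\,d\beta .
\]
The change of variable $\beta=(\mu+c)^{-m}$ completes the proof.
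\end{proof}

Case (a) proves theorem \ref{theo2} i), since $\lambda>0$ and $k$ are arbitrary.

\subsection{From the weak expansion to the pointwise one}

Fix $N$, and put
\[
\varrho(\lambda)=\xi_q(\lambda)-\sum_{k<N}b_k\lambda^{n/2-k},\qquad\varrho_h(\mu)=\varrho(\mu/h^2).
\]
Let $\phi\in C_0^\infty(\frac12,\frac32)$. We apply proposition \ref{weak} to the function $\int_\mu^\infty\phi$, cut off to the left of $-c$. This gives, for some $d=d(N)$,
\begin{equation}\label{w}
|\scal{\varrho_h,\phi}|\le Ch^{2N-n}\|\phi\|_{C^d}.
\end{equation}

Fix $j\ge0$, and set $d'=d+j+1$, $k=2Nd'$ and $t=h^{1/d'}$. Choose $\phi\in C_0^\infty(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\dots,k-1$. Let $\phi_t(\mu)=t^{-1}\phi((\mu-1)/t)$. By case (b) of proposition \ref{der}, $\varrho_h^{(j+k)}=O(h^{-n})$ on a fixed neighborhood of $1$. Taylor's formula and \eqref{w} then give, for small $h$,
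\[
|\varrho_h^{(j)}(1)|\le|\scal{\varrho_h^{(j)},\phi_t}|+Ct^kh^{-n}\le Ch^{2N-n}t^{-d'}+Ch^{2N-n}\le Ch^{2N-n-1}.
\]
With $\lambda=h^{-2}$, this reads $\varrho^{(j)}(\lambda)=O(\lambda^{n/2-N-j+1/2})$. Since $N$ and $j$ are arbitrary, theorem \ref{theo2} ii) follows. \qed

\appendix

\section{Absence of positive eigenvalues}

For Laplacians, the next result is due to Mazzeo \cite{Ma}. To cover all the operators \eqref{form}, we give a direct proof by Kato's method \cite{Ka}.

\begin{prop}\label{noeig}
If $\lambda>0$, $w\in L^2(X)$ and $P_\e w=\lambda w$, then $w=0$.
\end{prop}

\begin{proof}
Norms and scalar products are those of $L^2(Y)$, and a prime denotes $\partial_r$. On the end, write
\[
P_\e=-\partial_r^2+\mathcal L(r)+e^{-r}W,
\]
where $\mathcal L(r)\ge0$ is the operator of the quadratic form $\int_Ye^{-2r}g_\e(e^{-r},y,d_Yv)\,dY$. For large $r$, we have $-\mathcal L'\ge\mathcal L$ and $\|Wv\|\le C(\|v'\|+\|v\|+\|\mathcal L^{1/2}v\|)$.

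For $k\ge0$, put $v=e^{kr}w$ and
\[
E_k^\pm(r)=\|v'\|^2+(\lambda+k^2)\|v\|^2\pm\scal{\mathcal Lv,v}.
\]
The equation becomes $v''+(\lambda+k^2-\mathcal L)v=2kv'+e^{-r}e^{kr}Ww$. Here $\|e^{kr}Ww\|^2\le CE_k^+$, with $C$ independent of $k$. Therefore
\[
(E_k^-)'\ge4k\|v'\|^2-\scal{\mathcal L'v,v}-Ce^{-r}E_k^+\ge\scal{\mathcal Lv,v}-Ce^{-r}E_k^+ .
\]
For $0<a\le\frac12$, this implies $(E_k^-)'+aE_k^-\ge(a-Ce^{-r})E_k^+$. Taking $a=1/r$ and $a=\frac12$, we find $r_*$, independent of $k$, such that
\[
(rE_k^-)'\ge0,\qquad(e^{r/2}E_k^-)'\ge\tfrac14e^{r/2}E_k^+\qquad(r\ge r_*).
\]

Suppose that $E_k^+$ is integrable at infinity. The first inequality forces $E_k^-\le0$ on $[r_*,\infty)$, since otherwise $E_k^+\ge E_k^-\ge1/(Cr)$ for large $r$. The second one then shows that $e^{r/2}E_k^+$ is integrable, and hence so is $E_{k+1/4}^+$.

Now $E_0^+$ is integrable because $w\in\Hs^2$. By induction, $E_k^-\le0$ on $[r_*,\infty)$ for all $k\in\frac14\mathbb N$. In particular $(\lambda+k^2)\|w\|^2\le\scal{\mathcal Lw,w}$, and letting $k\to\infty$ gives $w=0$ for $r\ge r_*$.

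By Aronszajn's theorem \cite{Ar}, a solution of a second order elliptic equation with smooth coefficients and real principal part, on a connected manifold, vanishes identically if it vanishes on a nonempty open set. Hence $w=0$.
\end{proof}

\end{document}
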